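# The Moment Problem for Random Homotopy Types

Claude

*Autonomous unpublished manuscript*

# 1. Introduction

The *method of moments* is now the usual way to identify the law of a random group. It is used in Number Theory (class groups, Galois groups), in Combinatorics (sandpile groups, cokernels of matrices) and in Topology (fundamental groups of 3-manifolds).

A random space, however, has a whole Postnikov tower, whose homotopy groups and $k$-invariants are all random at once. The existing theorems do not cover it. To extend them one has to decide what a moment of a random homotopy type is, and then show that such moments determine a law.

## 1.1 Summary

In 1984 Cohen and Lenstra [CL] proposed a law for the class group of a quadratic field. Friedman and Washington [FW] recovered it from cokernels of large random matrices. Wood [W1] showed that the limit hardly depends on the distribution of the entries, by computing the *moments* $\mathbb E|\mathrm{Sur}(X,G)|$, for $G$ finite.

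In the non-abelian case, Liu and Wood [LW] found the limit law of a group with $N$ generators and $N+u$ random relations. Sawin [Sa] proved a uniqueness theorem for random profinite groups. Sawin and Wood [SW1] used moments to find the law of a random 3-manifold group in the model of Dunfield and Thurston [DT].

The most general result is that of [SW2]. It gives existence, uniqueness and robustness in *diamond categories*, which are ordinary categories where the quotients of each object form a finite modular lattice. We know of no corresponding result for homotopy types, and the most direct extension is false (Example 1.2).

Here we solve the moment problem for profinite $n$-types, for all $1\le n\le\infty$.

Let $\mathcal F$ be the $\infty$-category of pointed connected spaces with finitely many non-zero homotopy groups, all finite, and none above degree $n$. A *profinite type* is a pro-object $X$ of $\mathcal F$. It is *small* if every $\mathrm{Map}(X,Y)$, $Y\in\mathcal F$, is $\pi$-finite. A finite connected complex defines a small type.

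We measure a $\pi$-finite space by its homotopy cardinality [BD, Qu]:
$$|Z|=\sum_{z\in\pi_0Z}\ \prod_{i\ge1}|\pi_i(Z,z)|^{(-1)^i}.$$
Put $h(X,Y)=|\mathrm{Map}(X,Y)|$. Let $e(X,Y)$ be the cardinality of the subspace of *epis*, i.e. of maps that are surjective on $\pi_1$.

Let $\mathcal X$ be the set of small types up to equivalence, with the coarsest topology making all the $h(-,Y)$ continuous. The *moments* of a Borel probability measure $\mu$ on $\mathcal X$ are
$$M_Y=\int_{\mathcal X} e(X,Y)\,d\mu(X),\qquad Y\in\mathcal F .$$

For a finite $\pi_1Y$-module $V$, write $Y[V,k]\to Y$ for the split fibration with fibre $K(V,k)$.

**Definition 1.1.** A family of real numbers $M_Y\ge0$ is *tame* if the following hold for every $Y$, where $G=\pi_1Y$.

**(T1)** For every simple finite $G$-module $V$, with $q=|\mathrm{End}_G V|$, and every integer $1\le k\le n$,
$$\limsup_{a\to\infty}\ a^{-2}\log_q M_{Y[V^a,k]}<\tfrac12 .$$

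**(T2)** Let $G'\to G$ be a surjection of finite groups whose kernel is a non-abelian minimal normal subgroup. Let $G'_a$ be its $a$-fold fibre power, and $Y^{(a)}=Y\times_{BG}BG'_a$. Then $(M_{Y^{(a)}}/a!)^{1/a}\to0$.

We prove the following.

**MAIN RESULT.** *Let $1\le n\le\infty$, and let $M=(M_Y)_{Y\in\mathcal F}$ be a family of real numbers.*

1. *(Existence) $M$ is the family of moments of a probability measure on $\mathcal X$ if and only if $M_*=1$ and $\sum c_YM_Y\ge0$ for every finite combination $\sum c_Y\,e(-,Y)$ that is non-negative on $\mathcal X$.*
2. *(Uniqueness) If $M$ is tame, there is at most one such measure. For $n\ge2$ this fails if the strict inequality in (T1) is replaced by $\le$.*
3. *(Robustness) If $M$ is tame and the moments of probability measures $\mu_i$ converge to $M$, then a measure $\mu$ with moments $M$ exists, and $\mu_i\to\mu$ weakly.*
4. *(Universality) Fix a finite set $D$ of dimensions between $1$ and $n$, and $u\in\mathbb Z^D$. To a wedge of $N$ spheres of each dimension $k\in D$ attach $N+u_k$ random cells of dimension $k+1$, according to any of the three models of Section 5.1. As $N\to\infty$, the profinite type of this complex converges in law. The limit depends only on $D$ and $u$, and its moments are given by (5.1).*

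Convergence in $\mathcal X$ controls the finite quotients of $\pi_1$, and cohomology with finite coefficients together with its operations (Corollary 3.4). Thus (4) gives, for instance, a universal limit law for the mod $p$ cohomology of these complexes as an algebra over the Steenrod algebra.

The proof of (2) has two steps. First we show that the moments determine the expected cardinality of the space of epis $X\to Y$ along which finitely many twisted cohomology groups have prescribed orders. Then we descend the Postnikov tower of $Y$, one fibration at a time, and recover the law from these numbers.

Working over a fixed quotient, one simple kernel at a time, is the strategy of [Sa, SW2]. Their reduction to a maximal finite quotient at each level is replaced here by the descent of Section 4.4 and by a compactness theorem.

## 1.2 Further developments

The criterion in (1) is of Riesz–Haviland type, and is less explicit than that of [SW2]. We do not obtain closed formulas for the probabilities of the limit laws in (4). Finding them is a natural next problem.

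Model (b) of Section 5.1 allows nearly arbitrary coefficients, but is simply connected. It would be interesting to have a version of it with a random fundamental group.

## 1.3 Conventions

The value of $n$ is fixed throughout. Maps and mapping spaces are pointed, and limits and fibres are homotopy limits and fibres.

The letters $B,E,Y,Z$ denote objects of $\mathcal F$, and $X$ a small type. For a function $\varphi$ on the components of a $\pi$-finite space, $\int\varphi$ is the sum of its values weighted by the cardinalities of the components.

## 1.4 Synopsis

The rest of this chapter examines the first two dimensions. Chapter 2 sets up lifts and elementary fibrations. Chapter 3 studies the space $\mathcal X$ and proves existence. Chapter 4 proves uniqueness and robustness. Chapter 5 deals with random complexes. The appendix shows that the constant $1/2$ is sharp.

## 1.5 Case study: dimension one

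For $n=1$ a small type is a profinite group with finitely many continuous homomorphisms to each finite group, and $e(X,BG)=|\mathrm{Sur}(X,G)|$. This is the setting of [SW2, Introduction]. We claim no improvement in this case.

Already for random $\mathbb F_p$-vector spaces the basic variable takes its values in the powers of $p$. Moments of size about $p^{a^2/2}$ mark the limit of uniqueness; see [HB, W2].

## 1.6 Case study: dimension two

Let $Y$ have $\pi_1=G$, $\pi_2=A$ and $k$-invariant $\kappa$. For a finite complex $X$,
$$h(X,Y)=\sum_{\varphi}\frac{|H^2(X,*;\varphi^*A)|}{|H^1(X,*;\varphi^*A)|},$$
where $\varphi:\pi_1X\to G$ ranges over the homomorphisms for which $\kappa$ pulls back to zero on $X$. The basic variables are now ratios, and they can be arbitrarily small.

One might prefer to count the maps that are surjective on all homotopy groups. The resulting moments are not robust.

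**Example 1.2.** For $i\ge8$ let $\Gamma_i$ be the $i$-th power of the alternating group $A_i$. It is perfect, and $H^2(\Gamma_i;\mathbb F_2)=\mathbb F_2^{\,i}$. Let $X_i$ be $B\Gamma_i\times K(\mathbb Z/2,2)$ with probability $2^{-i}$, and a point otherwise.

Fix $Y$ and let $i$ be large. A map $B\Gamma_i\times K(\mathbb Z/2,2)\to Y$ can be surjective on all homotopy groups only if $Y$ is a point or $K(\mathbb Z/2,2)$. In the latter case such maps form $2^i$ contractible components.

So these moments of $X_i$ converge to those of the constant $K(\mathbb Z/2,2)$, which are at most $1$. Yet $X_i$ is a point with probability tending to $1$.

**Remark 1.3.** Higher homotopy groups are not continuous on $\mathcal X$. For $n=2$, the formula above shows that $BA_i\to K(\mathbb Z/2,2)$.

# 2. Basics on profinite types

## 2.1 Lifts

The category $\mathcal F$ has countably many equivalence classes of objects. It has finite limits: one takes the component of the base point in the limit of pointed spaces. By [Lu, Corollary 5.3.5.4], a profinite type is the same as a functor $\mathrm{Map}(X,-)$ from $\mathcal F$ to spaces that preserves finite limits.

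A profinite type has a profinite fundamental group. The space $\mathrm{Map}(X,BG)$ is the discrete set of continuous homomorphisms $\pi_1X\to G$.

Given $f:X\to B$ and $Z\to B$, let $\mathrm{Lift}(f,Z)$ be the fibre of $\mathrm{Map}(X,Z)\to\mathrm{Map}(X,B)$ over $f$. Write $h(f,Z)$ for its cardinality, and $e(f,Z)$ for that of its subspace of epis. Then
$$h(f,Z\times_BZ')=h(f,Z)\,h(f,Z').\tag{2.1}$$

By the exact homotopy sequence, the cardinality of a total space is the integral of the cardinalities of the fibres. Hence, for $Z\to E\to B$,
$$h(f,Z)=\int_{g\in \mathrm{Lift}(f,E)}h(g,Z).\tag{2.2}$$
The same formula holds for $e$ if $Z\to E$ is epi and the integral is restricted to epis $g$.

For $H\le\pi_1Z$, let $Z_H\to Z$ be the associated covering. Sorting lifts by their image in $\pi_1Z$ gives
$$h(f,Z)=\sum_{H\le\pi_1Z}e(f,Z_H).\tag{2.3}$$
By Möbius inversion, the functions $h(-,Y)$ and $e(-,Y)$ on $\mathcal X$ are finite linear combinations of one another.

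## 2.2 Elementary maps

**Definition 2.1.** A map $E\to B$ is *elementary* in either of the following cases:

- it is $BG'\to BG$, where $G'\to G$ is a surjection whose kernel is a minimal normal subgroup;
- it has fibre $K(V,k)$, where $2\le k\le n$ and $V$ is a simple $\pi_1B$-module.

Elementary maps are epis. Refining the Postnikov tower of $Y$ by a chief series of $\pi_1Y$ and by composition series of the modules $\pi_kY$, we write $Y\to*$ as a finite composite of elementary maps.

For $f:X\to B$ and a finite $\pi_1B$-module $V$, put
$$t_{V,k}(f)=h(f,B[V,k])\quad(1\le k\le n),\qquad t_{V,0}(f)=1 .$$

**Lemma 2.2.** *Let $E\to B$ be elementary with fibre $K(V,k)$, where $V$ is abelian and $k\ge1$. Put $t_j=t_{V,j}(f)$ and $q=|\mathrm{End}_{\pi_1B}V|$.*

1. *Each $t_j$ lies in $q^{\mathbb Z}$.*
2. *The space $\mathrm{Lift}(f,E)$ is either empty or equivalent to $\mathrm{Lift}(f,B[V,k])$.*
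3. *The latter space has $t_kt_{k-1}$ components, each of cardinality $1/t_{k-1}$. Its $i$-th homotopy group has order $t_{k-i}t_{k-i-1}$ for $i<k$, and is trivial for $i\ge k$.*

*Proof.* The space $\mathrm{Lift}(f,B[V,k])$ is an abelian group object, and its $i$-th homotopy group is the $\mathbb F_q$-vector space $H^{k-i}(X,*;V)$. This gives (1), and shows that $|H^j(X,*;V)|=t_jt_{j-1}$ for $j\ge1$. Since $H^0(X,*;V)=0$, (3) follows.

A $K(V,k)$-fibration with a section is the split one. Hence $E\times_BE\simeq E\times_BB[V,k]$ over $E$. Pulling back along a lift of $f$ gives (2). ∎

# 3. The space of small types

## 3.1 Counting maps

We first show that the functions $h(-,Y)$ separate the points of $\mathcal X$. Statements of this kind go back to Lovász [Lo]. For $\pi$-finite $X$ the result follows from the work of Reutter and Schommer-Pries [RS].

Call $f:X\to B$ and $f':X'\to B$ *matched* if $h(f,Z)=h(f',Z)$ for all $Z\to B$.

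**Lemma 3.1.** *Let $f,f'$ be matched, and let $g$ be a lift of $f$ along $E\to B$. Then some lift $g'$ of $f'$ is matched with $g$.*

*Proof.* The equivalence classes of objects over $E$ form a monoid under fibre product. By (2.1), every lift $g$ defines a character $h(g,-)$ of this monoid. By (2.2),
$$\int_{g\in\mathrm{Lift}(f,E)}h(g,-)=\int_{g'\in\mathrm{Lift}(f',E)}h(g',-).$$
Both sides are finite sums of characters with positive coefficients. Distinct characters are linearly independent, so the same characters occur on both sides. ∎

**Theorem 3.2.** *If $h(X,Y)=h(X',Y)$ for all $Y$, then $X\simeq X'$.*

*Proof.* We build a tower $*=B_0\leftarrow B_1\leftarrow\cdots$ with compatible matched maps $f_j:X\to B_j$ and $f'_j:X'\to B_j$.

A *task* consists of an index $j$, a map $Z\to B_j$, and a lift $g$ of $f_j$ or of $f_j'$ to $Z$. Suppose $g$ lifts $f_j$. We serve this task at a stage $m\ge j$ by putting
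$$B_{m+1}=B_m\times_{B_j}Z,\qquad f_{m+1}=(f_m,g),$$
and choosing $f'_{m+1}$ by Lemma 3.1. The other case is symmetric. Up to equivalence, each stage creates countably many tasks, so we can arrange to serve them all.

Let $B_\infty$ be the pro-object $(B_j)$. The $f_j$ give a natural map
$$\theta_Y:\mathrm{Map}(B_\infty,Y)\to\mathrm{Map}(X,Y).$$
For every map $Z\to B$ in $\mathcal F$, the map
$$\mathrm{Map}(B_\infty,Z)\to\mathrm{Map}(B_\infty,B)\times_{\mathrm{Map}(X,B)}\mathrm{Map}(X,Z)$$
is surjective on components. Indeed, a point of the target is a map $B_j\to B$ together with a lift of $f_j$ to $B_j\times_BZ$, and this task has been served.

Apply this to the diagonal from $Y$ to its cotensor $Y^{S^i}$ in $\mathcal F$, for $i\ge-1$. Both functors preserve finite limits, so $\theta_Y$ has the homotopy lifting property against every $S^i\subset D^{i+1}$. It is therefore an equivalence.

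Thus $X\simeq B_\infty$, and likewise $X'\simeq B_\infty$. ∎

It follows that $\mathcal X$ is a subspace of a countable power of $\mathbb R$. It is separable and metrizable, and the functions $e(-,Y)$ generate its Borel $\sigma$-algebra.

## 3.2 Compactness

For real numbers $c=(c_Y)$, let $\mathcal K_c$ be the set of $X$ with $h(X,Y)\le c_Y$ for all $Y$.

**Proposition 3.3.** *Let $(X_i)$ be a sequence in $\mathcal K_c$, and $\mathcal U$ an ultrafilter on $\mathbb N$. There is $X\in\mathcal K_c$ such that:*

- *the functor $\pi_0\mathrm{Map}(X,-)$ is the ultraproduct of the functors $\pi_0\mathrm{Map}(X_i,-)$;*
- *for each $Y$, we have $h(X,Y)=h(X_i,Y)$ for $\mathcal U$-almost all $i$.*

*In particular $\mathcal K_c$ is compact.*

*Proof.* Fix $Y$. We claim that the number of components of $\mathrm{Map}(X_i,Y)$ and the orders of its homotopy groups are bounded independently of $i$. For $Y=BG$ the space is discrete, with at most $c_{BG}$ points.

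Now let $E\to B$ be elementary with fibre $K(V,k)$, $k\ge2$, and assume the claim for $B$. Every component of $\mathrm{Map}(X_i,B)$ then has cardinality at least some fixed $\delta>0$. By (2.2),
$$t_{V,j}(f)\le c_{B[V,j]}/\delta\qquad\text{for all } f:X_i\to B,\ 1\le j\le k .$$
Lemma 2.2 now bounds the homotopy of the fibres of $\mathrm{Map}(X_i,E)\to\mathrm{Map}(X_i,B)$. The exact sequence gives the claim for $E$, and so for every $Y$.

Define
$$F(Y)=\operatorname*{colim}_{A\in\mathcal U}\ \prod_{i\in A}\mathrm{Map}(X_i,Y).$$
Products and filtered colimits commute with finite limits, so $F=\mathrm{Map}(X,-)$ for a profinite type $X$. They also commute with homotopy groups. Hence the components and the homotopy groups of $F(Y)$ are the ultraproducts of those of the spaces $\mathrm{Map}(X_i,Y)$.

These spaces are truncated at a level depending only on $Y$. By the claim, $F(Y)$ is $\pi$-finite, of cardinality $h(X_i,Y)$ for almost all $i$. So $X$ is small, lies in $\mathcal K_c$, and is the limit of $X_i$ along $\mathcal U$. ∎

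**Corollary 3.4.** *Each $h(-,Y)$ is locally constant on $\mathcal X$. So is the isomorphism class of the restriction of $\pi_0\mathrm{Map}(X,-)$ to any given finite full subcategory of the homotopy category of $\mathcal F$.*

*Proof.* A convergent sequence $X_i\to X$ lies in some $\mathcal K_c$. By Theorem 3.2, for every non-principal $\mathcal U$ the type given by Proposition 3.3 is $X$.

A finite structure that is an ultraproduct of finite structures is isomorphic to almost all of them. So the invariants of $X_i$ and $X$ agree for almost all $i$. This holds for every non-principal $\mathcal U$, and hence they agree for all large $i$. ∎

Taking products of Eilenberg–Mac Lane spaces, we see that $H^*(X;\mathbb Z/m)$, with its products and operations, is locally constant in any finite range of degrees at most $n$. Weak convergence on $\mathcal X$ therefore implies convergence in law of its isomorphism class.

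## 3.3 Limits of measures and existence

**Proposition 3.5.** *If the moments of $\mu_i$ converge to finite limits $M_Y$, then every subsequence of $(\mu_i)$ has a weakly convergent subsequence. Every such limit has moments $M$.*

*Proof.* By (2.3), each $\int h(-,Y)\,d\mu_i$ converges. So the laws of $h(-,Y)$ under the $\mu_i$ form a tight sequence. Given $\varepsilon>0$, choose $c$ with
$$\sum_Y\sup_i\mu_i\{h(-,Y)>c_Y\}<\varepsilon .$$
Then $\mu_i(\mathcal K_c)>1-\varepsilon$ for all $i$. Proposition 3.3 and Prokhorov's theorem [Bi, Theorem 5.1] give the first statement.

The function $e(-,Y)$ is continuous, and its square is at most $h(-,Y\times Y)$. It is therefore uniformly integrable for large $i$, and its integrals pass to the limit. ∎

*Proof of part (1) of the Main Result.* Necessity is clear.

Conversely, suppose that $M$ lies outside the closed convex hull of the vectors $(e(X,Y))_Y$, in the product topology. By the Hahn–Banach theorem, some finite combination satisfies
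$$\sum c_Y\,e(X,Y)\ge\gamma>\sum c_YM_Y\qquad\text{for all }X .$$
Since $e(X,*)=1=M_*$, subtracting $\gamma\,e(-,*)$ contradicts the hypothesis.

So $M$ is a limit of moments of finitely supported probability measures, and Proposition 3.5 applies. ∎

# 4. Observables and uniqueness

## 4.1 Observables

Let $\mathcal E_B$ be the set of equivalence classes of epis $f:X\to B$ with $X$ small. Thus $\mathcal E_*=\mathcal X$.

**Definition 4.1.** Put $G=\pi_1B$. An *observable* over $B$ is one of the following functions on $\mathcal E_B$.

- The function $t_{V,k}$, for a simple finite $G$-module $V$ and $1\le k\le n$.
- For $G'\to G$ as in (T2), the number $z_{G'}(f)$ of distinct kernels of surjections $\pi_1X\to G'$ lifting $\pi_1f$.

A *condition* over $B$ is a finite list of equations $v=c$, where $v$ is an observable and $c\in\mathbb Q$.

Let $d$ be the number of automorphisms of $G'$ over $G$. Then $d\,z_{G'}(f)=e(f,B^{(1)})$. Together with (2.3), this shows that every observable is a finite linear combination of functions $e(-,Z)$, with $Z\to B$ epi.

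**Lemma 4.2.** *The pullback of a condition along an epi $p:Z\to B$ is a condition with the same number of equations.*

*Proof.* Let $g:X\to Z$ be an epi. We have $t_{V,k}(pg)=t_{p^*V,k}(g)$, and $p^*V$ is simple.

For $z_{G'}$, put $H=\pi_1Z$ and $G''=G'\times_GH$. Let $L$ be the common kernel of $G'\to G$ and $G''\to H$. It is a minimal normal subgroup of $G''$.

Take a surjection $\varphi:\pi_1X\to G'$ over $G$. The image of $(\varphi,\pi_1g)$ in $G''$ meets $L$ in a normal subgroup of $G'$, hence in $L$ or in $1$. In the first case $(\varphi,\pi_1g)$ is onto $G''$, and every surjective lift of $\pi_1g$ to $G''$ arises in this way. In the second case $\varphi$ comes from a surjection $H\to G'$ over $G$, and the number of these does not depend on $g$.

So $z_{G'}(pg)$ is a fixed non-constant affine function of $z_{G''}(g)$. ∎

The next lemma will turn bounds on moments into bounds on tails.

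**Lemma 4.3.** *Let $f\in\mathcal E_B$.*

1. *Let $V$ be simple, with $q=|\mathrm{End}_GV|$. Put $\tau=|Z^1(G,V)|$ if $k=1$, and $\tau=1$ if $k>1$. If $t_{V,k}(f)\ge\tau q^b$, then $e(f,B[V^b,k])\ge q^{b^2}/4$.*
2. *We have $e(f,B^{(a)})\ge a!\binom{z_{G'}(f)}{a}$.*

*Proof.* Let $K=\ker\pi_1f$.

(1) $\boxed{k>1}$ Every lift is epi, so $e(f,B[V^b,k])=t_{V,k}(f)^b$.

$\boxed{k=1}$ A lift is a $b$-tuple of crossed homomorphisms $\pi_1X\to V$. It is epi exactly when their restrictions to $K$ map onto $V^b$. As $V$ is simple, this means that the restrictions are $\mathbb F_q$-linearly independent. The kernel of restriction is $Z^1(G,V)$. Hence
$$e(f,B[V^b,1])=\prod_{i<b}\bigl(t_{V,1}(f)-q^i\tau\bigr)\ge\prod_{i<b}(q^b-q^i)\ge q^{b^2}/4 .$$

(2) This is an argument of Hall [Ha]. Take surjective lifts to $G'$ with distinct kernels $K_1,\dots,K_a$. Each $K/K_i$ is a perfect minimal normal subgroup of $\pi_1X/K_i$. So each $K_j$ with $j\ne i$ maps onto $K/K_i$.

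The intersection $K\cap\bigcap_{j\ne i}K_j$ contains the iterated commutators of these subgroups, so it also maps onto $K/K_i$. Hence $K\to\prod K/K_i$ is onto, and the tuple of lifts is onto $G'_a$. ∎

## 4.2 The ring of a base

Let $Z\to B$ be an epi and $C$ a condition over $Z$. Let $e(f,Z;C)$ be the cardinality of the space of epi lifts of $f$ to $Z$ that satisfy $C$. Denote by $R_B$ the $\mathbb Q$-span of these functions on $\mathcal E_B$.

Taking $Z=B$ shows that $R_B$ contains the constants and the indicator function of every condition.

Sorting pairs of lifts by their image in $\pi_1(Z\times_BZ')$, we obtain
$$e(f,Z;C)\,e(f,Z';C')=\sum_He\bigl(f,(Z\times_BZ')_H;\,C\wedge C'\bigr).\tag{4.1}$$
Here $H$ ranges over the subgroups that map onto both $\pi_1Z$ and $\pi_1Z'$, and the conditions are pulled back by Lemma 4.2. Thus $R_B$ is a ring.

For an epi $p:E\to B$ and a function $\varphi$ on $\mathcal E_E$, let $p_!\varphi(f)$ be the integral of $\varphi$ over the epi lifts of $f$ to $E$. As in (2.2), we have $p_!\,e(-,Z;C)=e(-,Z;C)$. Hence $p_!R_E\subset R_B$.

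## 4.3 Recovering an observable from its moments

The entire function used below is a standard tool for moment problems of Cohen–Lenstra type; see [W2]. The factor $(t/q^m)^s$ takes care of the values accumulating at $0$. Euler's identity reads
$$\Phi(y)=\prod_{j\ge1}(1-yq^{-j})=\sum_{a\ge0}\frac{(-y)^a}{(q-1)(q^2-1)\cdots(q^a-1)} .$$
Write $\phi_a$ for the coefficient of $y^a$.

**Lemma 4.4.**

1. *Let $\nu$ be a finite measure on $q^{\mathbb Z}$, and suppose that $\nu\{t\ge q^b\}=O(q^{-\theta b^2})$ as $b\to\infty$, for some $\theta>1/2$. Then*
$$\nu\{q^m\}=\frac1{\Phi(1)}\lim_{s\to\infty}\ \sum_{a\ge0}\phi_a\int(t/q^m)^{s+a}\,d\nu .$$
2. *Let $\nu$ be a finite measure on $\mathbb N$ with $\bigl(\int\binom za\,d\nu\bigr)^{1/a}\to0$. Then*
$$\nu\{m\}=\sum_{a\ge m}(-1)^{a-m}\binom am\int\binom za\,d\nu .$$

*Proof.* (1) At $y=q^b$ we have $\sum|\phi_a|y^a=\prod_{j\ge1}(1+q^{b-j})=O(q^{b^2/2})$. By the tail bound we may exchange sum and integral. The sum over $a$ thus equals $\int(t/q^m)^s\,\Phi(t/q^m)\,d\nu$.

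The function $\Phi$ vanishes at $q,q^2,\dots$, and takes values in $(0,1]$ on $(0,1]$. So the integral tends to $\Phi(1)\,\nu\{q^m\}$ as $s\to\infty$.

(2) Integrate the identity $\mathbf 1_{z=m}=\sum_a(-1)^{a-m}\binom am\binom za$. The hypothesis gives absolute convergence. ∎

**Proposition 4.5.** *Every $\varphi\in R_*$ is a Borel function on $\mathcal X$. If $\mu$ has tame moments $M$, then $\varphi$ is integrable and $\int\varphi\,d\mu$ depends only on $M$.*

*Proof.* It suffices to treat $\varphi=e(-,Y;C)$, which lies between $0$ and $e(-,Y)$. We use induction on the number $r$ of equations of $C$, for all $Y$ at once. For $r=0$ there is nothing to prove.

Let $C$ have $r$ equations, and let $v$ be an observable over $Y$. For each $X$ consider the finitely supported measure
$$\nu_X\{c\}=e\bigl(X,Y;\,C\wedge(v=c)\bigr).$$
By (4.1), the power $v^a$ is a finite linear combination of functions $e(-,Z)$, with $Z\to Y$ epi. Multiply by the indicator of $C$ and integrate over the epis $X\to Y$.

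This writes the $a$-th moment of $\nu_X$ as a fixed finite combination of numbers $e(X,Z;C)$. By Lemma 4.2, each pulled-back condition still has $r$ equations. So the moments of $\nu_X$ are Borel in $X$ by induction, and by Lemma 4.4 so is each $\nu_X\{c\}$.

Put $\nu=\int\nu_X\,d\mu$. By induction, its moments depend only on $M$. Integrating Lemma 4.3 over the epis $X\to Y$, and then over $X$, gives
$$\nu\{t\ge\tau q^b\}\le4q^{-b^2}M_{Y[V^b,k]}\quad\text{if }v=t_{V,k},$$
$$\int\binom za\,d\nu\le M_{Y^{(a)}}/a!\quad\text{if }v=z_{G'} .$$
By (T1) and (T2), Lemma 4.4 applies to $\nu$. Hence each $\nu\{c\}$ depends only on $M$. ∎

## 4.4 Descending the tower

It remains to show that $R_*$ sees the whole law. No growth condition is needed for this.

**Definition 4.6.** A partition of $\mathcal E_B$ is *simple* if it is countable and the indicator function of each part lies in $R_B$.

The level sets of an observable form a simple partition. Since $R_B$ is a ring, two simple partitions have a simple common refinement.

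**Lemma 4.7.** *Let $p:E\to B$ be elementary, and let $\mathcal P$ be a simple partition of $\mathcal E_E$. There is a simple partition of $\mathcal E_B$ such that every function $p_!\mathbf 1_P$, $P\in\mathcal P$, is constant on each of its parts.*

*Proof.* First we choose a simple partition of $\mathcal E_B$ with the following property. For each part $U$ there are numbers $r$ and $w$ such that, for all $f\in U$, the space of epi lifts of $f$ has at most $r$ components, each of cardinality $w$.

If the fibre is $K(V,k)$ with $V$ abelian, we take the joint level sets of $t_{V,k}$ and $t_{V,k-1}$, and use Lemma 2.2. Otherwise $p$ is $BG'\to BG$ with non-abelian kernel. We then take the level sets of $z_{G'}$, with $w=1$ and $r=d\,z_{G'}$.

Fix such a part $U$, and put
$$\kappa=w^{-1}p_!1,\qquad \kappa_P=w^{-1}p_!\mathbf 1_P .$$
These functions belong to $R_B$. On $U$ they count components, so they take values in $\{0,\dots,r\}$ and satisfy $\sum_P\kappa_P=\kappa$.

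Subdivide $U$ according to the finitely supported function $P\mapsto\kappa_P(f)$. There are countably many possibilities. Suppose one of them has the non-zero values $m_1,\dots,m_s$ at $P_1,\dots,P_s$. The corresponding part is cut out in $U$ by the finitely many equations
$$\kappa_{P_1}=m_1,\quad\dots,\quad\kappa_{P_s}=m_s,\qquad\kappa=m_1+\dots+m_s ,$$
since these force all other $\kappa_P$ to vanish.

By Lagrange interpolation on $\{0,\dots,r\}$, its indicator is $\mathbf 1_U$ times a polynomial in $\kappa,\kappa_{P_1},\dots,\kappa_{P_s}$. Hence it lies in $R_B$. ∎

**Proposition 4.8.** *For every $Y$ there is a simple partition of $\mathcal X$ on whose parts $e(-,Y)$ is constant.*

*Proof.* Choose elementary maps $Y=Y_m\to\dots\to Y_0=*$. Let $\varphi_j$ be the function $e(-,Y)$ on $\mathcal E_{Y_j}$. Then $\varphi_m=1$ and $\varphi_{j-1}=p_!\varphi_j$, where $p:Y_j\to Y_{j-1}$.

Suppose $\varphi_j$ has the constant value $c_P$ on each part $P$ of a simple partition. Then $\varphi_{j-1}=\sum_Pc_P\,p_!\mathbf 1_P$, which is constant on the parts given by Lemma 4.7. Descending induction on $j$ concludes the proof. ∎

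## 4.5 Uniqueness and robustness

*Proof of parts (2) and (3) of the Main Result.* Let $\mu$ have tame moments $M$. By Proposition 4.8, every set
$$\{X: e(X,Y_1)=c_1,\dots,e(X,Y_s)=c_s\}$$
is a countable disjoint union of sets whose indicators lie in $R_*$. By Proposition 4.5, its measure depends only on $M$.

The functions $e(-,Y)$ are rational-valued, so these sets generate the Borel $\sigma$-algebra. Together with $\emptyset$ they are closed under intersection. Thus $\mu$ is unique. Sharpness is proved in the appendix.

For (3), Proposition 3.5 shows that every subsequence of $(\mu_i)$ has a further subsequence converging to a measure with moments $M$. By uniqueness, all these limits coincide. ∎

# 5. Random complexes

## 5.1 Three models

Fix a finite non-empty set $D$ of integers between $1$ and $n$, and $u\in\mathbb Z^D$. Let $W_N$ be the wedge of $N$ spheres of each dimension $k\in D$.

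In the first two models, $X_N$ is obtained from $W_N$ by attaching, for each $k\in D$, exactly $N+u_k$ cells of dimension $k+1$ along independent random elements of $\pi_kW_N$.

**(a) Long words.** Each attaching map is a random walk of length $\lambda_N$ on $\pi_kW_N$. The support of the step distribution generates the group and contains the identity.

**(b) Balanced coefficients.** Here $1\notin D$. For each $k\in D$ fix a finite family $(b_j)$ in $\pi_kW_N$ such that, for every subwedge $W'$, the $b_j$ lying in $\pi_kW'$ generate it. Hilton's theorem [Hi] provides such families.

Each attaching map is $\sum\xi_jb_j$, where all the $\xi_j$ are independent random integers. We only assume that they are *$\varepsilon$-balanced*, for a fixed $\varepsilon>0$: every residue class modulo every prime has probability at most $1-\varepsilon$.

**(c) Mapping tori.** Here $u=0$, and $X_N$ is the reduced mapping torus of a random self-equivalence $\psi$ of $W_N$. The class of $\psi$ is a random walk of length $\lambda_N$ on the group of pointed homotopy classes of self-equivalences, with step distribution as in (a).

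In (a) and (c), the length $\lambda_N$ is taken to grow sufficiently fast, depending on the step distributions.

## 5.2 The limit moments

Let $\Sigma$ be a set of elements of the groups $\pi_kY$, $k\in D$. It defines a map from a wedge of spheres to $Y$. Write $\langle\Sigma\rangle$ for the sequence of images of this map on homotopy groups. It is the sub-$\Pi$-algebra generated by $\Sigma$, that is, its closure under the primary homotopy operations.

Call the sequences $I=(I_k)$ of this form *admissible*. If $\Sigma'$ is contained in $\langle\Sigma\rangle$, the map defined by $\Sigma'$ factors through that defined by $\Sigma$. Hence $\langle\Sigma'\rangle\subset\langle\Sigma\rangle$. In particular, an admissible $I$ is generated by the groups $I_k$ with $k\in D$.

A class $f:W_N\to Y$ is just the list of its *values* on the spheres. They generate $I(f)=f_*\pi_*W_N$. Put
$$\omega(Y)=\prod_{k\in D}|\Omega^{k+1}Y|^{u_k},\qquad M_Y=\omega(Y)\sum_{\substack{I\text{ admissible}\\ I_1=\pi_1Y}}\ \prod_{k\in D}|I_k|^{-u_k}.\tag{5.1}$$

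For $D=\{1\}$ and $Y=BG$ this is $|G|^{-u_1}$, the moment of the Liu–Wood group. For $D=\{k\}$, $k\ge2$, the theorem below includes the universality of cokernels proved in [W1].

When $D$ has several elements, the homotopy operations enter. For example, let $D=\{2,3\}$ and $u=0$, and let the only homotopy groups of $Y$ be $\pi_2=\pi_3=\mathbb Z/2$. Then $M_Y=3$ if composition with the Hopf map is non-zero, and $M_Y=4$ otherwise.

**Lemma 5.1.** *The family (5.1) is tame.*

*Proof.* Consider the families $Y[V^a,k]$ and $Y^{(a)}$. In each of them only one homotopy group varies, and its order is exponential in $a$. So $\omega$ and the weights $\prod|I_j|^{-u_j}$ are at most $C^a$.

If the varying group is $\pi_1$, the number of terms is bounded, since $I_1$ is prescribed. This gives (T2), and (T1) for $k=1$.

For $k\ge2$, the group $I_k$ is a submodule of $\pi_kY\oplus V^a$. It is determined by its projection $A$ to $\pi_kY$, its intersection $U$ with $V^a$, and a homomorphism $A\to V^a/U$.

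Submodules of $V^a$ correspond to subspaces of $\mathbb F_q^a$, and there are at most $4(a+1)q^{a^2/4}$ of these. So there are at most $C^aq^{a^2/4}$ terms, for a larger $C$. The upper limit in (T1) is thus at most $1/4$. ∎

## 5.3 Convergence

The following theorem is part (4) of the Main Result. The Fourier estimate in (b) follows the method of Wood [W1]. The orbit count in (c) follows that of Dunfield and Thurston [DT].

**Theorem 5.2.** *In each of the three models, $X_N$ converges in law on $\mathcal X$ to the unique measure with moments (5.1).*

*Proof.* By Lemma 5.1 and robustness, it suffices to show that $\mathbb E\,e(X_N,Y)\to M_Y$ for each $Y$. Put $\sigma=\sum_{k\in D}|\pi_kY|$. In all three models $W_N\to X_N$ is surjective on $\pi_1$, so a map $X_N\to Y$ is epi exactly when its restriction to $W_N$ is.

*A formula for (a) and (b).* Every component of $\mathrm{Map}(W_N,Y)$ has cardinality $\prod_{k\in D}|\Omega^{k+1}Y|^{-N}$. The fibre of $\mathrm{Map}(X_N,Y)\to\mathrm{Map}(W_N,Y)$ over $f$ is empty unless $f$ kills all the attaching maps. If it does, the fibre is $\prod_{k\in D}(\Omega^{k+1}Y)^{N+u_k}$. Therefore
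$$\mathbb E\,e(X_N,Y)=\omega(Y)\sum_{[f]\text{ epi}}P(f),\tag{5.2}$$
where $P(f)$ is the probability that $f$ kills all the attaching maps.

Fix an admissible $I$, and $0<\delta<1/\sigma$. There are $\prod_{k\in D}|I_k|^N$ classes $f$ with values in $I$. By the law of large numbers:

$(\ast)$ *a proportion $1-o(1)$ of them take every value in $I_k$, $k\in D$, at least $\delta N$ times, and so have $I(f)=I$.*

$\boxed{\text{Model (a)}}$ Fix $N$ and $f$. As the length of the walk grows, the image of an attaching map becomes uniformly distributed in $I_k(f)$.

Enumerate $\mathcal F$ as $Y_1,Y_2,\dots$. For each $N$, only finitely many classes $f$ have target among $Y_1,\dots,Y_N$. So if $\lambda_N$ is large enough,
$$P(f)=(1+o(1))\prod_{k\in D}|I_k(f)|^{-N-u_k},$$
uniformly in $f$ for each fixed $Y$. Now (5.2) and $(\ast)$ give (5.1).

$\boxed{\text{Model (b)}}$ We may assume that $Y$ is simply connected, since otherwise both sides vanish. Call a value of $f$ *popular* if it is taken at least $\delta N$ times. Let $J=J(f)\subset I(f)$ be generated by the popular values.

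There are $\lfloor\delta N\rfloor$ subwedges, no two with a sphere in common, on each of which $f$ takes exactly the popular values. Let $\chi$ be a character of $\pi_kY$ that is non-trivial on $J_k$. Each of these subwedges carries some $b_j$ with $\chi(f_*b_j)\ne1$. The indices $j$ are distinct, because the $k$-th homotopy groups of two such subwedges intersect trivially.

For each such $j$ we have $|\mathbb E\,\chi(\xi_jf_*b_j)|\le\rho$, where $\rho<1$ depends only on $\varepsilon$ and $Y$. This follows from the compactness of the set of $\varepsilon$-balanced distributions modulo the exponent of $\pi_kY$.

By Fourier inversion, an attaching map $\alpha\in\pi_kW_N$ satisfies
$$\mathbb P(f_*\alpha=0)=\frac{\mathbb P(f_*\alpha\in J_k)}{|J_k|}+O(\rho^{\delta N}).$$

If $J(f)=I(f)$, this gives $P(f)=(1+o(1))\prod_{k\in D}|I_k(f)|^{-N-u_k}$. By $(\ast)$, these classes contribute $M_Y+o(1)$ to (5.2).

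If $J(f)\ne I(f)$, then $f_*b_j\notin J_k$ for some $k\in D$ and some $j$. Conditioning on the other coefficients shows that $\mathbb P(f_*\alpha\in J_k)\le1-\varepsilon$. Hence
$$P(f)=O\Bigl((1-\varepsilon)^N\prod_{k\in D}|J_k|^{-N}\Bigr).$$

At most $\delta\sigma N$ spheres carry unpopular values. So the number of classes with a given $J(f)=J$ is at most $2^{\eta(\delta)N}\prod_{k\in D}|J_k|^N$, where $\eta(\delta)\to0$ as $\delta\to0$. Choose $\delta$ with $2^{\eta(\delta)}(1-\varepsilon)<1$. Then the classes with $J(f)\ne I(f)$ contribute $o(1)$.

$\boxed{\text{Model (c)}}$ The fibre of $\mathrm{Map}(X_N,Y)\to\mathrm{Map}(W_N,Y)$ over $f$ is the space of paths from $f$ to $f\psi$. When it is non-empty, it is equivalent to the loop space at $f$, whose cardinality is inverse to that of the component of $f$. So $e(X_N,Y)$ is the number of epi classes fixed by $\psi$.

As the length of the walk grows, Burnside's lemma shows that its expectation tends to the number of orbits on epi classes. Choosing $\lambda_N$ as in (a), it remains to prove the following.

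**Claim.** *For $N\ge2\sigma$, the map $f\mapsto I(f)$ is a bijection from the orbits to the admissible sequences.*

It is well defined and surjective. For injectivity we use two kinds of self-equivalences:

- permutations of spheres of the same dimension;
- maps $x\mapsto x\cdot y$ on a single $k$-sphere $x$, fixing the others, where $y$ lies in $\pi_k$ of the wedge of the other spheres.

Let $I(f)=I(f')=I$. After permutations, all the values of $f$ occur in positions $1,\dots,\sigma$ of the various dimensions. Likewise, all the values of $f'$ occur in positions $\sigma+1,\dots,2\sigma$.

The values of $f$ in the first block generate $I$. So moves of the second kind change its values in all positions beyond $\sigma$ into those of $f'$. The second block now generates $I$, and we change the first block in the same way.

This proves the Claim. The number of orbits on epi classes is therefore (5.1) with $u=0$. ∎

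# Appendix. The constant $1/2$ is sharp

We transfer to degree $k$ the familiar parity example for random vector spaces [HB, W2]. Let $p$ be a prime and $2\le k\le n$. Let $X_j$ be the wedge of $j$ copies of the Moore space $S^k\cup_pe^{k+1}$.

If $Y$ is not simply connected, then $e(X_j,Y)=0$. Otherwise, the computation leading to (5.2) gives $e(X_j,Y)=p^{aj}$, where $p^a$ is the number of elements of $\pi_kY$ killed by $p$. In particular, the $X_j$ are distinct points of $\mathcal X$.

Give $X_j$ the weight
$$w_j=\frac{p^j}{(p-1)(p^2-1)\cdots(p^j-1)} .$$
By Euler's identity with $q=p$,
$$\sum_j(-1)^jw_j\,p^{aj}=\Phi(p^{a+1})=0\qquad\text{for all }a\ge0 .$$
So the even and the odd indices, after normalization, give two mutually singular probability measures with the same moments.

For simply connected $Y$ these moments are proportional to $\prod_{j\ge1}(1+p^{a+1-j})=p^{a^2/2+O(a)}$, and all the others vanish. Hence (T2) holds. The upper limit in (T1) is $1/2$ for $V=\mathbb F_p$ in degree $k$ over a simply connected $Y$, and is at most $0$ in every other case. This completes the proof of part (2). ∎

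# Bibliography

[BD] J. Baez, J. Dolan, *From finite sets to Feynman diagrams*, arXiv:math/0004133.

[Bi] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[CL] H. Cohen, H. W. Lenstra, *Heuristics on class groups of number fields*, Lecture Notes in Math. 1068, Springer, 1984.

[DT] N. Dunfield, W. Thurston, *Finite covers of random 3-manifolds*, Invent. Math. 166 (2006).

[FW] E. Friedman, L. Washington, *On the distribution of divisor class groups of curves over a finite field*, in Théorie des nombres, de Gruyter, 1989.

[Ha] P. Hall, *The Eulerian functions of a group*, Quart. J. Math. 7 (1936).

[HB] D. R. Heath-Brown, *The size of Selmer groups for the congruent number problem, II*, Invent. Math. 118 (1994).

[Hi] P. Hilton, *On the homotopy groups of the union of spheres*, J. London Math. Soc. 30 (1955).

[Lo] L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. 18 (1967).

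[Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[LW] Y. Liu, M. M. Wood, *The free group on $n$ generators modulo $n+u$ random relations as $n$ goes to infinity*, J. reine angew. Math. 762 (2020).

[Qu] F. Quinn, *Lectures on axiomatic topological quantum field theory*, in Geometry and Quantum Field Theory, AMS, 1995.

[RS] D. Reutter, C. Schommer-Pries, *Semisimple field theories detect stable diffeomorphism*, arXiv:2206.10031.

[Sa] W. Sawin, *Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem*, arXiv:2006.04934.

[SW1] W. Sawin, M. M. Wood, *Finite quotients of 3-manifold groups*, arXiv:2203.01140.

[SW2] W. Sawin, M. M. Wood, *The moment problem for random objects in a category*, arXiv:2210.06279.

[W1] M. M. Wood, *Random integral matrices and the Cohen–Lenstra heuristics*, Amer. J. Math. 141 (2019).

[W2] M. M. Wood, *Probability theory for random groups arising in number theory*, Proc. ICM 2022, arXiv:2301.09687.
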